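# Beyond the Lepton Triplet: New U(1) Gauge Symmetries with Two or More Multiplets per Family

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one new fermion multiplet per family, the standard model admits only two family-independent U(1) gauge extensions: $B-L$ and the triplet symmetry of Barr, Bednarz, Benesh and Ma. I extend this classification to two multiplets. It is complete for colorless multiplets and for conjugate pairs in any representation. In the remaining case it is complete under any one of three physical conditions. The list contains two infinite series and an isolated new symmetry, based on a color octet and a singlet. I also show that the triplet may be replaced by any set of weak multiplets whose dimensions, not all equal, have signed sum 3. The charges are given in closed form, and every integer isospin occurs with at most three multiplets per family.

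## 1. Introduction

Ma [1] showed that one lepton triplet per family supports an anomaly-free $U(1)_X$, and that no other weak multiplet of higher isospin can take its place. The same symmetry had appeared in Ref. [2]. Barr and Dorsner [3] state the uniqueness for one multiplet of arbitrary color and isospin. They also show by counting that a generic solution needs three new multiplets per family. With two, the anomaly conditions are overdetermined, and a solution exists only for special representations.

I first set up the anomaly conditions and review what is known. I then present a new U(1) with a color octet and classify the solutions with two multiplets. Finally I derive an identity which explains the cancellation of the cubic anomaly in Ref. [1] and extends it to any number of multiplets of any isospin.

## 2. Anomalies of One Family

All fermions are taken to be left-handed. Under $SU(3)_C\times SU(2)_L\times U(1)_Y$, a family consists of

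$$Q\sim(3,2,\tfrac16),\quad u^c\sim(3^*,1,-\tfrac23),\quad d^c\sim(3^*,1,\tfrac13),\quad L\sim(1,2,-\tfrac12),\quad e^c\sim(1,1,1),$$

with $U(1)_X$ charges $(q,u,d,l,e)$. Its six anomalies are

$$\begin{aligned}
[SU(3)]^2X&:\ \alpha=2q+u+d, & [SU(2)]^2X&:\ \beta=3q+l,\\
Y^2X&:\ \gamma=\tfrac16(q+8u+2d+3l+6e), & X&:\ \delta=6q+3u+3d+2l+e,\\
YX^2&:\ P=q^2-2u^2+d^2-l^2+e^2, & X^3&:\ K=6q^3+3u^3+3d^3+2l^3+e^3.
\end{aligned}\tag{1}$$

Add to each family the multiplets $(R_a,D_a,y_a)$ with $X$ charges $x_a$. I assume that all charges are rational and family-independent. I also assume that the new fermions together form a self-conjugate representation of the standard-model group, as they must if they are to be heavy. Define

$$M_a=D_a\dim R_a,\qquad \rho_a=\tfrac14C_2(R_a),\qquad \sigma_a=\tfrac16(D_a^2-1),\qquad w_a=-M_ax_a .$$

Here $\rho=0$ for a color singlet, $\rho=1/3$ for $3$ and $3^*$, and $\rho\ge3/4$ otherwise. The anomalies cancel if and only if

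$$\alpha=\sum\rho_aw_a,\qquad \beta=\sum\sigma_aw_a,\qquad \gamma=\sum y_a^2w_a,\qquad \delta=\sum w_a,\tag{2}$$

$$P=-\sum M_ay_ax_a^2,\qquad K=\sum w_a^3/M_a^2.\tag{3}$$

Solutions that differ by a rescaling or by a multiple of $Y$ are regarded as the same. The second freedom allows the choice $d=-u$, for which

$$q=\tfrac12\alpha,\qquad l=\beta-\tfrac32\alpha,\qquad e=\delta-2\beta,\qquad u=\gamma-\tfrac16q-\tfrac12l-e,\tag{4}$$

$$P=q^2-l^2+e^2-u^2,\qquad K=2\beta^3+(\delta-2\beta)^3-\tfrac32\alpha\,(4\alpha^2-9\alpha\beta+6\beta^2).\tag{5}$$

I call $X$ trivial if it is proportional to $Y$ on the quarks and leptons. By Eq. (4) this happens exactly when $\alpha=\beta=\gamma=\delta=0$.

If all $y_a$ vanish, then $\gamma=P=0$. With $h=q/6+l/2$, this gives

$$h^2+2he=q^2-l^2.\tag{6}$$

For $q=0$, Eq. (6) reads $l(5l+4e)=0$ and has two branches, which I label by $c$:

$$c=1:\ (q,u,d,l,e)=\xi\,(0,-1,1,0,1),\qquad c=3:\ (q,u,d,l,e)=\xi\,(0,3,-3,4,-5).\tag{7}$$

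On both branches $\alpha=0$, $\delta=c\xi$, $\beta=c(c^2-1)\xi/6$ and $K=c\xi^3$. The whole family therefore has the anomalies of a single multiplet $(1,c,0)$ of charge $\xi$.

For $q\neq0$, define $r$ by $l/q=(4r-1)/3$. The value $r=0$ contradicts Eq. (6), so the charges may be scaled to $q=-3r$. Then $l=r-4r^2$ and $e=5r^2-2r-2$, which gives

$$\alpha=-6r,\qquad \beta=-4r(r+2),\qquad \delta=-(3r^2+18r+2),\tag{8}$$

$$K=-3r^6-54r^5-114r^4-48r^3+36r^2-24r-8.\tag{9}$$

## 3. Known Gauge Extensions

(1) A singlet $N\sim(1,1,0)$ of charge $-\xi$ completes the branch $c=1$. Up to hypercharge, this is $B-L$.

(2) A triplet $\Sigma\sim(1,3,0)$ of charge $-\xi$ completes the branch $c=3$. This is the symmetry of Refs. [1,2]. No other single multiplet works [2,3]. (My account of Ref. [2] follows Ref. [3].)

(3) The pair $N+\Sigma$ gives no solution in which both are charged [4]. Mixed models exist if further singlets are added [5].

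(4) Any rational quark and lepton charges can be made anomaly-free by adding sufficiently many fermions [6].

(5) For a fixed fermion content, geometric methods give all family-dependent solutions of the standard model with three singlets [7]. They also give infinitely many solutions of many theories with a single U(1) factor [8]. In what follows, the representations themselves are among the unknowns.

## 4. Color Octet and a New U(1) Gauge Symmetry

Add to each family a singlet $N$ and an octet $O\sim(8,1,0)$, and assign

$$Q\sim0,\quad u^c\sim5,\quad d^c\sim1,\quad L\sim0,\quad e^c\sim-7,\quad N\sim-3,\quad O\sim-1.\tag{10}$$

The $[SU(2)]^2X$ anomaly vanishes because the doublets are neutral. The others are

$$\begin{aligned}
[SU(3)]^2X&:\ \tfrac12(5+1)+3(-1)=0,\\
Y^2X&:\ \tfrac43(5)+\tfrac13(1)-7=0,\\
YX^2&:\ -2(25)+1+49=0,\\
X&:\ 15+3-7-3-8=0,\\
X^3&:\ 375+3-343-27-8=0.
\end{aligned}$$

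Since $\alpha\ne0$, these quark and lepton charges are not a combination of $Y$, $B$, $L$ and the triplet symmetry.

Renormalizable Yukawa couplings for $Qu^c$, $Qd^c$, $Le^c$ and $LN$ require four Higgs doublets. Scalar singlets of charge 2 and 6 give Majorana masses to $O$ and $N$, so the usual seesaw operates. The operator $OLQd^c$ is gauge invariant and lets the octets decay. With three families, the one-loop QCD coefficient is $11-4-6=1$, so asymptotic freedom survives.

## 5. All Solutions with Two Multiplets

A self-conjugate multiplet with $x_a=0$ plays no role and will not be counted. With at most two multiplets, there are three possible contents:

- one self-conjugate multiplet;
- a conjugate pair $(R,D,y)+(R^*,D,-y)$;
- two inequivalent self-conjugate multiplets.

For the last of these, and only if color is present, I assume at least one of the following conditions.

(a) One Higgs doublet can give mass to both up and down quarks, as in Ref. [1]. This means $\alpha=0$.

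(b) One of the two multiplets is a seesaw anchor, $N$ or $\Sigma$.

(c) QCD with three families is asymptotically free at one loop.

**Result 1.** *The nontrivial anomaly-free $U(1)_X$ symmetries are then exactly those of Table 1.*

**Table 1.** Solutions with at most two new multiplets per family. Here $c=1$ or $3$.

| | New multiplets | Their charges | Quarks and leptons |
|---|---|---|---|
| (A) | $(1,c,0)$ | $-1$ | Eq. (7), $\xi=1$ |
| (B) | $(1,D,0)+(1,D+c,0)$, $D\ne c$ | $-(D+2c),\ D-c$ | Eq. (7), $\xi=2D+c$ |
| (C) | $(1,1,0)+(1,2,0)$ | $5,\ -4$ | Eq. (7), $c=3$, $\xi=1$ |
| (D) | $(8,1,0)+(1,1,0)$ | $-1,\ -3$ | Eq. (10) |
| (E) | conjugate pair with the dimensions and $\lvert Y\rvert$ of one standard multiplet $f$ | $-1$ if $y=-Y_f$, $\ 0$ if $y=Y_f$ | $1$ on $f$, $0$ on the rest |

In (E), the anomalies of $f$ are simply canceled by a mirror. Rows (B) and (C) always contain one multiplet of even dimension, and hence particles of half-integer electric charge. If that dimension is 2 mod 4, an $X$-neutral doublet must also be added to remove the global SU(2) anomaly [9]. Apart from mirrors, the octet solution is therefore the only two-multiplet entry free of fractionally charged color singlets.

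The next three sections prove Result 1.

## 6. One Multiplet or a Conjugate Pair

Let the pair $(R,D,y)+(R^*,D,-y)$ have charges $s+t$ and $s-t$. Two copies of one self-conjugate multiplet are included, with $y=0$. If $s=0$, then $X$ is trivial by Eq. (2). Otherwise scale to $s=-1/2M$, so that

$$\delta=1,\quad \alpha=\rho,\quad \beta=\sigma,\quad \gamma=y^2,\qquad P=2ty,\qquad K=\frac1{4M^2}+3t^2.\tag{11}$$

For a single multiplet the same linear conditions hold with $y=0$, while $P=0$ and $K=1/M^2$.

In both cases $K>0$, so Eq. (5) requires

$$K=2\sigma^3-(2\sigma-1)^3-\tfrac32\rho\,(4\rho^2-9\rho\sigma+6\sigma^2)>0.\tag{12}$$

The quadratic form in the last bracket is positive definite. Consider each isospin in turn.

- For $D\ge4$, $\sigma\ge5/2$ and the first two terms already have a negative sum.
- For $D=3$, the bracket is at least $5/3$. Hence $K\le\frac19-\frac52\rho$, which forces $\rho=0$.
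- For $D=2$, $K=\frac14-\frac32\rho(4\rho^2-\frac92\rho+\frac32)$, which is negative for $\rho\ge3/4$.
- For $D=1$, $K=1-6\rho^3$, which is also negative for $\rho\ge3/4$.

Five cases remain, and in each the value of $K$ fixes $t^2$. Exchanging the members of the pair reverses both $t$ and $y$, so take $t>0$. By Eqs. (4) and (5), the condition $P=2ty$ is then the quartic equation shown in Table 2.

**Table 2.** The surviving conjugate pairs.

| $(\dim R,D)$ | $K$ | $t$ | Condition $P=2ty$ |
|---|---|---|---|
| $(1,1)$ | $1$ | $1/2$ | $y(y-1)(y^2+y-1)=0$ |
| $(1,2)$ | $1/4$ | $1/4$ | $(z+1)(z^3-z^2-z+5)=0,\ \ z=2y$ |
| $(1,3)$ | $1/9$ | $1/6$ | $y(3y^3+6y+1)=0$ |
| $(3,1)$ | $7/9$ | $1/2$ | $(z-1)(z-2)(z^2+3z-7)=0,\ \ z=3y$ |
| $(3,2)$ | $1/36$ | $1/12$ | $(z-1)(z^3+z^2-z+35)=0,\ \ z=6y$ |

None of the quadratic or cubic factors has a rational root. The five nonzero rational roots match the five standard multiplets. Each root determines $X$ uniquely, so these are the solutions (E). The root $y=0$ occurs only for $(1,1)$ and $(1,3)$. There $s+t=0$, so one member is neutral and (A) results. A single multiplet needs $P=0$ at $y=0$, which again gives only (A).

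The same argument restricts any number of new multiplets, provided their mass terms all carry $X$ charges of one sign. Then $\delta$ can be scaled to 1, $\alpha\ge0$, $K>0$, and $\beta$ is a weighted mean of the $\sigma_a$. Equation (5) gives

$$\beta<(2-2^{1/3})^{-1}\simeq1.351 .$$

The triplet, with $\sigma=4/3$, lies just below this bound.

## 7. Two Colorless Multiplets

For $(1,D_1,0)+(1,D_2,0)$ with $D_1\neq D_2$, Eq. (2) gives $\alpha=0$, so Eq. (7) applies. With $D_0=c$ and $x_0=\xi$, the remaining conditions are

$$\sum_iD_ix_i=\sum_iD_i^3x_i=\sum_iD_ix_i^3=0.\tag{13}$$

If $D_1=c$, the two linear conditions make $x_2=0$, and similarly with 1 and 2 exchanged. The three dimensions are therefore distinct. Up to scale, the linear conditions then give $D_0x_0=D_1^2-D_2^2$ and its cyclic permutations. The cubic sum factorizes:

$$\sum_iD_ix_i^3=\frac{(D_0^2-D_1^2)(D_1^2-D_2^2)(D_2^2-D_0^2)}{(D_0D_1D_2)^2}\,H,\tag{14}$$

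$$H=(D_0+D_1+D_2)(D_1+D_2-D_0)(D_2+D_0-D_1)(D_0+D_1-D_2).$$

It vanishes if and only if one dimension is the sum of the other two. This gives rows (B) and (C).

The four smallest solutions of Eq. (13), with dimensions $(1,2,3)$, $(1,3,4)$, $(1,4,5)$ and $(2,3,5)$, were found in Ref. [10] in a search for chiral sets, with hypercharge in place of $X$. Equation (14) settles all dimensions.

## 8. Two Multiplets with Color

A self-conjugate representation of SU(3) has dimension $n^3$ and $\rho=(n^2-1)/4$, where $n$ is a positive integer. Let multiplet 1 be colored.

**Condition (a).** If $\alpha=0$, the other multiplet must be colored too. By Eq. (7), a nontrivial $X$ has $\delta\neq0$, which requires $n_1\ne n_2$. Take $2\le n_1<n_2$ and $\delta=1$, so that $K=1/c^2\ge1/9$. Equation (2) gives

$$w_1=\frac{n_2^2-1}{n_2^2-n_1^2}\le\frac{n_1(n_1+2)}{2n_1+1},\qquad w_2<0 .$$

Hence $K<w_1^3/n_1^6\le(2/5)^3<1/9$, and there is no solution.

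Under condition (b) the second multiplet is colorless. The same will be seen to hold under (c). Then $\alpha\neq0$, and Eqs. (8) and (9) apply with $r\ne0$. Writing $n$, $D$, $M$ for the labels of multiplet 1,

$$w_1=-\kappa r,\qquad w_2=\delta+\kappa r,\qquad \kappa=\frac{24}{n^2-1}\le8.\tag{15}$$

**Condition (b) with $N$.** The $[SU(2)]^2X$ and $X^3$ conditions become

$$r=\frac{D^2-1}{n^2-1}-2\ \ge-2,\qquad K=\frac{w_1^3}{M^2}+w_2^3 .$$

If $r>0$, then $w_1<0$, so $K<w_2^3\le-(3r^2+10r+2)^3$. This contradicts

$$K+(3r^2+10r+2)^3=24r^6+216r^5+840r^4+1312r^3+672r^2+96r>0 .$$

If $r<0$ and $n\ge3$, then $w_1>0$ and $\kappa\le3$, so $K>w_2^3\ge-(3r^2+15r+2)^3$. With $z=-r\in(0,2]$, however,

$$K+(3r^2+15r+2)^3=-3z\left[(10z^2-33z+7)^2+(60z^2-12z+3)+z^3(5+17z-8z^2)\right].$$

The first term in the square bracket is nonnegative and the other two are positive, so this is again a contradiction.

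Only $n=2$ with $D=1$ or $2$ is left. For $D=2$, $r=-1$ and the cubic condition would read $37=2+125$. For $D=1$, $r=-2$ and it reads $280=64+216$, which is true. After a shift by hypercharge and a rescaling, this is Eq. (10).

**Condition (b) with $\Sigma$.** Now $\beta-\frac43\delta=(\sigma_1-\frac43)w_1$, so that

$$r=-\frac{2}{3(\mu+4)},\qquad \mu=\frac{D^2-9}{n^2-1}\ge-\frac83,\qquad K=\frac{w_1^3}{M^2}+\frac{w_2^3}{9}.\tag{16}$$

Thus $-\frac12\le r<0$, $w_1>0$ and $w_2\ge-(3r^2+10r+2)\ge-2$. It follows that $K>-8/9$.

For $z=-r\le1/5$, Eq. (9) gives $K<48z^3+36z^2+24z-8<-1$. Hence $r<-1/5$, which means $\mu<-2/3$. This leaves three candidates, and the last equality of Eq. (16) fails for each:

| $(n,D)$ | $r$ | $K$ | $w_1^3/M^2+w_2^3/9$ |
|---|---|---|---|
| $(2,1)$ | $-1/2$ | $13.52$ | $2.27$ |
| $(2,2)$ | $-2/7$ | $2.26$ | $0.07$ |
| $(3,1)$ | $-2/9$ | $-0.61$ | $0.19$ |

**Condition (c).** Asymptotic freedom requires the new color index per family to be below $7/2$. A self-conjugate multiplet contributes $Dn^3(n^2-1)/8$. The content must therefore be $(8,1,0)+(1,D',0)$. Then

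$$w_1=-8r,\qquad w_2=-(3r^2+10r+2),\qquad D'^2w_2=w_2+6\beta=-(27r^2+58r+2).$$

Multiplying the cubic condition $K+8r^3=w_2^3/D'^2$ by $D'^2w_2$ eliminates $D'$. The result is

$$24\,r\,(r+2)\,(23r^5-21r^4-223r^3-214r^2-22r+4)=0.\tag{17}$$

Modulo 7, the quintic takes the values $4,2,2,2,4,2,5$ at $r=0,\dots,6$, and its leading coefficient is nonzero. It therefore has no rational root. Hence $r=-2$ and $D'=1$, which is Eq. (10) once more. This completes the proof of Result 1.

## 9. Arbitrarily Large Isospin

The rule found in Section 7 extends to any number of multiplets.

**Result 2.** *Let $c=1$ or $3$. Add to each family the multiplets $(1,D_i,0)$, $i=1,\dots,m$, not all of the same dimension. Suppose that signs $\epsilon_i=\pm1$ exist such that $c+\sum\epsilon_iD_i=0$. Define $k_0=c$, $k_i=\epsilon_iD_i$, $z_0=0$ and*

$$z_i=\sum_{1\le j<i}k_j-\sum_{j>i}k_j,\qquad C=\sum_{i=0}^mk_i^3,\qquad S=\sum_{i=0}^mk_i^3z_i .$$

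*Then all six anomalies cancel for the quark and lepton charges of Eq. (7) with*

$$\xi=S,\qquad x_i=\epsilon_i\,(S-Cz_i).\tag{18}$$

*The multiplets can always be ordered so that $S\neq0$.*

To prove this, set $X_0=\xi$ and $X_i=\epsilon_ix_i$. The conditions are those of Eq. (13), namely

$$\sum k_iX_i=\sum k_i^3X_i=\sum k_iX_i^3=0,\qquad\text{where }\sum k_i=0.\tag{19}$$

Define $p_{-1}=-c/2$ and $p_i=p_{i-1}+k_i$. This is a closed path, since $p_m=p_{-1}$, and $z_i=p_i+p_{i-1}$. Hence

$$k_iz_i=p_i^2-p_{i-1}^2,\qquad k_i(3z_i^2+k_i^2)=4(p_i^3-p_{i-1}^3),\qquad k_iz_i(z_i^2+k_i^2)=2(p_i^4-p_{i-1}^4).$$

Each right-hand side sums to zero around the path, so

$$\sum k_iz_i=0,\qquad \sum k_iz_i^2=-C/3,\qquad \sum k_iz_i^3=-S .$$

For $X_i=A+Bz_i$ with any constants $A$ and $B$, it follows that

$$\sum k_iX_i=0,\qquad \sum k_i^3X_i=AC+BS,\qquad \sum k_iX_i^3=-B^2(AC+BS).\tag{20}$$

The cubic anomaly is thus a multiple of the $[SU(2)]^2X$ anomaly. The choice $A=S$, $B=-C$ removes both and gives Eq. (18).

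Finally,

$$S=\sum_{1\le j<i}k_ik_j(k_i^2-k_j^2).$$

Exchanging two adjacent multiplets of different dimension reverses the sign of one nonzero term and leaves the others unchanged. So $S\neq0$ for at least one of the two orders, and the proof is complete.

The triplet model is itself the smallest nontrivial instance of Eq. (19). On the branch $c=3$ of Eq. (7), the quark anomalies in Eq. (13) cancel among themselves. What remains is $e^c$, $L$ and $\Sigma$, with dimensions $1+2=3$ and charges $-5$, $4$, $-1$. The automatic cancellation observed in Ref. [1] is therefore a case of Eq. (20).

The simplest new example with integer isospins uses $3+1+1=5$. For $c=3$ and $\xi=5$, the triplet is replaced by

$$(1,5,0)\sim-1,\qquad (1,1,0)\sim-3,\qquad (1,1,0)\sim-7.\tag{21}$$

The three sums in Eq. (13) are $15-5-3-7$, then $135-125-3-7$, then $375-5-27-343$, and all vanish.

## 10. Exact Factorization for Three Multiplets

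For $m=3$, the solutions can be found completely. Suppose that the four integers $k_i$ are odd, have zero sum, and take at least three different absolute values. Then the cubic in Eq. (19), restricted to the plane defined by the two linear conditions, is a product of three distinct rational linear factors. Its zeros correspond to the three ways of splitting the indices into pairs $\{i,j\}$ and $\{a,b\}$:

$$\begin{aligned}
X_i&=(k_a-k_b)(k_i+2k_j), & X_j&=-(k_a-k_b)(2k_i+k_j),\\
X_a&=(k_i-k_j)(k_a+2k_b), & X_b&=-(k_i-k_j)(2k_a+k_b).
\end{aligned}\tag{22}$$

To see that these are solutions, note that any three integers with $k+k'+k''=0$ solve Eq. (19) with charges $(k'-k'',\,k''-k,\,k-k')$. Equation (22) is the union of two such solutions, for $(k_i,k_j,-k_i-k_j)$ and $(k_a,k_b,k_i+k_j)$. They are scaled so that their third members cancel.

The three solutions are distinct. The linear form $(2k_i+k_j)X_i+(k_i+2k_j)X_j$ vanishes on Eq. (22) and equals $\pm6k_ak_b(k_i+k_j)$ on the other two. This is nonzero, because $k_i+k_j=0$ would leave at most two different absolute values.

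There are no other solutions, because the cubic does not vanish on the whole plane. Indeed, keep three different dimensions and set the fourth charge to zero. Equation (14) then gives a nonzero value, since no odd number is the sum of two odd numbers.

One of the solutions (22), for $c=3$ and any odd $D\ge5$, is

$$\xi=D-1,\qquad (1,D,0)\sim2(D-4),\qquad (1,D-2,0)\sim-2(D+2),\qquad (1,1,0)\sim5(D-1).\tag{23}$$

All the new fermions are chiral under $X$, have integer electric charges, and can obtain Majorana masses from scalar singlets. The quarks and leptons have the same charges as in Ref. [1]. Thus every integer isospin can take part in that symmetry with at most three multiplets per family. For isospin 2 or more, Result 1 with $\alpha=0$ shows that fewer multiplets of integer isospin cannot do this.

Beyond two multiplets, the signed-sum rule is sufficient but not necessary. For example, Eq. (13) is solved for $c=3$ and $\xi=7$ by a quintuplet of charge $-7$ and two septuplets of charges $5$ and $-3$.

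## 11. Conclusions

The classification of family-independent U(1) extensions has been carried from one new multiplet per family to two. A conjugate pair, whatever its color, isospin and hypercharge, gives nothing beyond the known solutions and mirrors. Two colorless multiplets give the series of Table 1. A color octet with a singlet gives an isolated new symmetry, which accommodates the seesaw mechanism and keeps QCD asymptotically free.

One two-multiplet case remains open. It consists of two inequivalent self-conjugate multiplets with color for which conditions (a), (b) and (c) all fail.

With more multiplets, the triplet symmetry belongs to an infinite class governed by a signed sum of dimensions. In this class the cubic anomaly vanishes together with the $[SU(2)]^2X$ anomaly, and the charges are given by Eq. (18). Its smallest new member with integer electric charges replaces the triplet by a quintuplet and two singlets.
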